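\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lw}{L^1_{w;x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
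\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Ergodicity for Stochastic Porous Media Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dareiotis, Gess and Tsatsoulis showed that solutions of the stochastic porous medium equation
with Dirichlet data and H\"older multiplicative noise approach each other in a weighted $L^1$ norm
at the optimal rate, uniformly in the initial data. A short, self-contained proof is given under
the same assumptions. It is based on freezing the noise coefficient along each solution. The
argument also shows that weak solutions are unique, with no entropy condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Q\subset\RR^d$ be a smooth bounded domain, let $m>1$ and $A(r)=|r|^{m-1}r$. This article
concerns the problem
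\begin{equation}\label{eq:spm}
\begin{cases}
\mathrm{d}u=\Delta A(u)\dd t+\sum_{k\geq1}\sigma^k(x,u)\dd\beta^k(t),\\
u(0)=\xi,\qquad u|_{\partial Q}=0,
\end{cases}
\end{equation}
with independent Brownian motions $\beta^k$ and a H\"older continuous coefficient $\sigma$. Let $w$
solve $-\Delta w=1$ in $Q$ and vanish on $\partial Q$. The main theorem of Dareiotis, Gess and
Tsatsoulis \cite{DGT20} states that entropy solutions satisfy
\begin{equation}\label{eq:intro}
\EE\int_Q|u(t;\xi)-u(t;\txi)|\,w\dd x\leq Ct^{-\frac1{m-1}},\qquad t>0,
\end{equation}
with $C$ independent of $\xi$ and $\txi$. As a consequence there is a unique invariant measure, which
attracts all solutions at the same rate. We give a simpler proof of both statements
(Theorems \ref{thm:contr} and \ref{thm:mix}), including the well-posedness theory on which they rest.

Informally, \eqref{eq:intro} follows from It\^o's formula for $\int_Q|u-\tu|w$. The difficulty is to
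justify this, since $\nabla u$ is not known to be square integrable. One would like to compute with
non-degenerate approximations. However, before uniqueness is known, it is not clear that a given
solution is a limit of such approximations. In \cite{DGT20} this is overcome by doubling the
time and space variables in the entropy inequalities. The resulting anticipating stochastic
integrals are controlled by an additional condition, the $(\star)$-property, which has to be verified for
approximate solutions and carried to the limit.

Our starting point is that every solution has non-degenerate approximations of its own.
Given a solution $u$, we \emph{freeze} the coefficient $G=\sigma(\cdot,u)$ and solve
\[
\mathrm{d}u_N=\Delta A_N(u_N)\dd t+G^k\dd\beta^k(t),\qquad u_N(0)=\xi,
\]
where $A_N\to A$ and $A_N'$ is bounded above and away from zero. The difference $u_N-u$ contains no
stochastic integral. Hence $u_N\to u$ by the monotonicity of $-\Delta A$ in $H^{-1}$, however rough
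$\sigma$ is. The processes $u_N$ take values in $H^1_0$, so It\^o's formula applies to them, and a single
computation gives the $L^1$-estimate. The price for freezing is an error proportional to
$\|G-\sigma(\cdot,u_N)\|_{L^2}^2$, and this vanishes because we let $N\to\infty$ before any other limit.

The same estimate gives existence. Delaying the argument of $\sigma$ in time turns
\eqref{eq:spm} into a succession of equations with additive noise, and the estimate shows that their
solutions form a Cauchy sequence.

We therefore need neither the doubling of time nor the $(\star)$-property. The entropy inequalities
are never used in an estimate, and there is no $L^1$-comparison of different nonlinearities and no
stochastic compactness argument. What remains of the doubling method is an average over spatial shifts.

\subsection{Comments on the literature}

For additive noise, polynomial mixing follows from dissipativity in $H^{-1}$; see
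\cite{DPRRW06,BDPR16}. The weight $w$, the inequality \eqref{eq:diss} below and the reduction of
\eqref{eq:intro} to a scalar differential inequality are due to \cite{DGT20}. The well-posedness
theory there builds on \cite{DGG19}, and the $(\star)$-property is a form of the strong entropy
condition of Feng and Nualart \cite{FN08}. The later treatment of the Dirichlet problem with
conservative noise in \cite{DLW22} also relies on this property. Weighted $L^1$-estimates were applied to
conservation laws in \cite{DZZ20}.

The individual tools below are known. Approximation in $H^{-1}$ is standard for the porous
medium equation \cite{BDPR16}. For uniformly parabolic equations, Hofmanov\'a and Zhang \cite{HZ17}
proved uniqueness by applying It\^o's formula to a Yamada--Watanabe approximation \cite{YW71} of the
$L^1$ norm. The average over shifts is Kru\v{z}kov's device \cite{Kru70}. Completing the square in
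$\sqrt{A'}$ is familiar from Chen and Perthame \cite{CP03}, and our balance between the two
smoothing parameters is that of \cite{DGG19}. The kinetic approach \cite{DHV16,GH18} also avoids doubling time,
by working with kinetic measures, but the results there require $m>2$ and Lipschitz noise coefficients.
In \cite{BVW15} an entropy solution is compared with a viscous solution of the multiplicative
problem. The delay scheme is that of Carath\'eodory and Tonelli, and we bound time increments as Alt and
Luckhaus \cite{AL83} do. Without noise, the equivalence of weak and entropy solutions is due to
Carrillo \cite{Car99}.

The contribution here is to use the frozen equation to bring It\^o's formula to bear on arbitrary
weak solutions, and to derive existence from the same estimate. No result of \cite{DGT20} or
\cite{DGG19} is used. The paper \cite{DGT20} also treats well-posedness and stability for more general $A$,
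and proves an $L^{m+1}$ bound that is uniform in $\xi$. These results are not needed for
\eqref{eq:intro} or for mixing, and we do not reprove them.

\subsection{Organisation of the article}

Section \ref{s:form} contains the assumptions and the notions of solution, and Section \ref{s:main}
the results. The frozen equation and the $L^1$-estimate are treated in Section \ref{s:L1}.
Well-posedness is deduced in Section \ref{s:wp} and ergodicity in Section \ref{s:erg}. The appendices
supply standard facts on non-degenerate equations and some elementary inequalities.

\subsection{Notation}

The horizon $T>0$ is arbitrary. Subscripts on function spaces indicate the variables
$\omega\in\Omega$, $t\in(0,T)$ and $x\in Q$, and $\|\cdot\|_p$ is the norm of $L^p_{\omega,t,x}$. All processes
are predictable and all initial conditions are $\cF_0$-measurable. The norm of $\ell^2$ is written
$|\cdot|$, repeated indices $k$ are summed, and $\sigma(u)$ stands for $\sigma(x,u(t,x))$.

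We equip $H^1_{0;x}$ with the norm $\|\nabla\cdot\|_{L^2_x}$ and denote its dual by $H^{-1}_x$. The function $w$ is
bounded, positive in $Q$ and belongs to $H^1_{0;x}$. We set
\[
\|f\|_{\Lw}=\int_Q|f|w\dd x,\qquad [f](r)=\int_0^rf(s)\dd s,\qquad \fra=\sqrt{A'},\qquad m_*=\frac m{m-1}.
\]
We write $a\lesssim b$ for $a\leq Cb$. Constants never depend on the approximation parameters
$N$, $n$, $\eps$, $\delta$.

\section{Formulation}\label{s:form}

Fix a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},\mathbb P)$ satisfying the usual
conditions and carrying independent $(\cF_t)$-Brownian motions $\beta^k$. The following hypothesis, which
is that of \cite{DGT20}, is in force throughout.

\begin{assumption}\label{as:noise}
There are $K\geq1$, $\kappa\in(0,\frac12]$ and $\bar\kappa\in(\frac1{m\wedge2},1]$ such that
$\sigma:Q\times\RR\to\ell^2$ satisfies
\[
|\sigma(x,r)|\leq K(1+|r|),\qquad
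|\sigma(x,r)-\sigma(y,s)|\leq K|r-s|^{\frac12+\kappa}+K(1+|r|)|x-y|^{\bar\kappa}
\]
whenever $x,y\in Q$ and $|r-s|\leq1$.
\end{assumption}

Subdividing $[r,s]$ gives $|\sigma(x,r)-\sigma(x,s)|^2\lesssim|r-s|^{1+2\kappa}+|r-s|^2$ for all $r,s$. Hence
\begin{equation}\label{eq:nem}
\|\sigma(u)-\sigma(v)\|_2^2\lesssim\|u-v\|_2^{1+2\kappa}+\|u-v\|_2^2 .
\end{equation}

\begin{definition}\label{def:weak}
Let $\xi\in L^{m+1}_{\omega,x}$ and let $G\in L^{m+1}_{\omega,t,x}$ be $\ell^2$-valued. A solution of the
\emph{frozen problem} $\cE(A,G,\xi)$ is a process $u\in L^2_{\omega,t,x}$ such that
$A(u)\in L^2_{\omega,t}H^1_{0;x}$ and, for almost every $(\omega,t)$,
\begin{equation}\label{eq:frozen}
u(t)=\xi+\int_0^t\Delta A(u)\dd s+\int_0^tG^k\dd\beta^k(s)\qquad\text{in }H^{-1}_x.
\end{equation}
A \emph{weak solution} of \eqref{eq:spm} is a process $u$ that solves $\cE(A,\sigma(u),\xi)$.
\end{definition}

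We always take the version of $u$ given by the right hand side of \eqref{eq:frozen}, which is
continuous in $H^{-1}_x$. Poincar\'e's inequality gives $\|u\|_{2m}^{2m}\lesssim\|\nabla A(u)\|_2^2$.
Since $2m>m+1$, both $u$ and $\sigma(u)$ lie in $L^{m+1}_{\omega,t,x}$.

The notion of solution in \cite{DGT20} is the following.

\begin{definition}\label{def:entropy}
A process $u$ is an \emph{entropy solution} of \eqref{eq:spm} if:
\begin{enumerate}[i.]
\item $u\in L^{m+1}_{\omega,t,x}$ and $A(u)\in L^2_{\omega,t}H^1_{0;x}$.
\item If $f\in C_b(\RR)$, then $[\fra f](u)\in L^2_{\omega,t}H^1_x$ and $\nabla[\fra f](u)=f(u)\nabla[\fra](u)$.
\item If $\eta\in C^2(\RR)$ is convex with $\eta''$ compactly supported, and $\phi=\varphi\varrho\geq0$ with
$\varphi\in C_c^\infty([0,T))$ and $\varrho\in C_c^\infty(Q)$, then almost surely
\begin{align*}
-\int_0^T\!\!\int_Q\eta(u)\partial_t\phi\leq{}&\int_Q\eta(\xi)\phi(0)
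+\int_0^T\!\!\int_Q[\eta'\fra^2](u)\Delta\phi
+\int_0^T\!\!\int_Q\phi\,\eta'(u)\sigma^k(u)\dd x\dd\beta^k(t)\\
&+\int_0^T\!\!\int_Q\phi\,\eta''(u)\Big(\tfrac12|\sigma(u)|^2-|\nabla[\fra](u)|^2\Big).
\end{align*}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:weak}
Entropy solutions are weak solutions. Indeed, for $\eta(r)=\pm r$ condition iii is an equality, and it
extends by linearity to all $\varphi$ and $\varrho$. The right hand side $\bar u$ of \eqref{eq:frozen},
with $G=\sigma(u)$, satisfies the same equality. So
$\int_0^T\langle u-\bar u,\varrho\rangle\varphi'\dd t=0$ for all $\varphi$ and $\varrho$, which forces $u=\bar u$.
\end{remark}

\section{Main results}\label{s:main}

\subsection{Well-posedness}

\begin{theorem}\label{thm:wp}
For every $\xi\in L^{m+1}_{\omega,x}$, problem \eqref{eq:spm} has exactly one weak solution
$u=u(\cdot;\xi)$. It is also the unique entropy solution, and it belongs to $C([0,T];L^1_\omega\Lw)$.
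If $\tu=u(\cdot;\txi)$, then for all $0\leq s\leq t\leq T$
\begin{equation}\label{eq:diss}
\EE\|u(t)-\tu(t)\|_{\Lw}+\EE\int_s^t\|A(u)-A(\tu)\|_{L^1_x}\dd\tau\leq\EE\|u(s)-\tu(s)\|_{\Lw}.
\end{equation}
\end{theorem}

By uniqueness, $u(t;\xi)$ is defined for all $t\geq0$. By \eqref{eq:diss} and density, the map
$\xi\mapsto u(\cdot;\xi)$ has a unique continuous extension from $L^1_\omega\Lw$ to $C([0,T];L^1_\omega\Lw)$, and
\begin{equation}\label{eq:nonexp}
\EE\|u(t;\xi)-u(t;\txi)\|_{\Lw}\leq\EE\|\xi-\txi\|_{\Lw}.
\end{equation}
As in \cite{DGT20}, this defines $u(\cdot;\xi)$ for $\xi\in L^1_\omega\Lw$.

\subsection{Ergodicity}

The next two theorems are \cite[Theorems 3.8 and 3.13]{DGT20}, with an explicit constant. Put
\[
\mathcal R(t)=2(m-1)^{-\frac1{m-1}}\,\|w\|_{L^{m_*}_x}^{m_*}\,t^{-\frac1{m-1}}.
\]

\begin{theorem}\label{thm:contr}
For all $t>0$ and $\xi,\txi\in L^1_\omega\Lw$ we have
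$\EE\|u(t;\xi)-u(t;\txi)\|_{\Lw}\leq\mathcal R(t)$.
\end{theorem}

For deterministic $\xi\in\Lw$ let $P_tF(\xi)=\EE F(u(t;\xi))$.

\begin{theorem}\label{thm:mix}
The operators $P_t$ form a Feller Markov semigroup on the bounded Borel functions on $\Lw$. It has a unique
invariant probability measure $\mu$, and $\mu$ is concentrated on $L^{2m}_x\subset L^{m+1}_x$. For every
$1$-Lipschitz function $F:\Lw\to\RR$ and every $t>0$,
\[
\sup_{\xi\in\Lw}\Big|P_tF(\xi)-\int F\dd\mu\Big|\leq\mathcal R(t).
\]
\end{theorem}

\begin{remark}
As noted in \cite{DGT20}, the exponent cannot be improved. For $\sigma=0$ there are non-zero solutions of the
form $(1+t)^{-1/(m-1)}f(x)$; see \cite{AP81}.
\end{remark}

\section{Frozen noise and $L^1$-estimates}\label{s:L1}

\subsection{The frozen problem}

For $N\in\mathbb N$ define
\[
c_N(r)=(|r|\vee N^{-1})\wedge N,\qquad \fra_N=\fra\circ c_N,\qquad A_N=[\fra_N^2],\qquad j_N=A^{-1}\circ A_N .
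\]
Then $A_N'=mc_N^{m-1}$ is continuous, bounded and bounded away from zero. The elementary properties of
these functions are listed in Lemma \ref{lem:elem}.

We will use monotonicity in the following deterministic form. Let $Z\in L^2_tH^1_{0;x}$ and suppose that
$e(t)=\int_0^t\Delta Z\dd s$ belongs to $L^2_{t,x}$. The chain rule in the Hilbert space $H^{-1}_x$ gives
\begin{equation}\label{eq:mono}
\int_0^T(Z,e)_{L^2_x}\dd t=-\int_0^T(\partial_te,e)_{H^{-1}_x}\dd t=-\tfrac12\|e(T)\|_{H^{-1}_x}^2\leq0 .
\end{equation}

\begin{proposition}\label{prop:frozen}
Let $\xi\in L^{m+1}_{\omega,x}$ and $G\in L^{m+1}_{\omega,t,x}$. Then $\cE(A,G,\xi)$ has a unique solution $u$.
Let $u_N\in L^2_{\omega,t}H^1_{0;x}$ be the solution of $\cE(A_N,G,\xi)$ given by Lemma \ref{lem:galerkin}.
As $N\to\infty$,
\begin{equation}\label{eq:conv}
u_N\to u\text{ in }L^2_{\omega,t,x},\qquad A_N(u_N)\to A(u)\text{ in }L^1_{\omega,t,x},\qquad
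u_N(t)\rightharpoonup u(t)\text{ in }L^2_{\omega,x}\text{ for every }t.
\end{equation}
Moreover, with $\Lambda=1+T+\EE\|\xi\|_{L^{m+1}_x}^{m+1}+\|G\|_{m+1}^{m+1}$ and $C=C(m,Q)$,
\begin{equation}\label{eq:energy}
\sup_{t\leq T}\EE\|u(t)\|_{L^{m+1}_x}^{m+1}+\|\nabla A(u)\|_2^2+\sup_N\|\nabla A_N(u_N)\|_2^2\leq C\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
If $u$ and $u'$ are solutions, then \eqref{eq:mono} applies with $e=u-u'$ and $Z=A(u)-A(u')$. Since $A$ is
strictly increasing, $u=u'$.

Write $U_N=A_N(u_N)$. It\^o's formula (Lemma \ref{lem:ito}) with $\eta=[A_N]$ and $\psi=1$ gives
\[
\EE\int_Q[A_N](u_N(t))+\EE\int_0^t\!\!\int_Q|\nabla U_N|^2
=\EE\int_Q[A_N](\xi)+\frac m2\,\EE\int_0^t\!\!\int_Qc_N(u_N)^{m-1}|G|^2 .
\]
By Young's inequality and Lemma \ref{lem:elem}(b), for every $\lambda>0$,
\[
c_N(u_N)^{m-1}|G|^2\leq c_N(u_N)^{m+1}+|G|^{m+1}\leq\lambda U_N^2+C_\lambda+|G|^{m+1}.
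\]
For small $\lambda$ the term $\lambda U_N^2$ is absorbed by Poincar\'e's inequality. Therefore
\begin{equation}\label{eq:energyN}
\sup_{t\leq T}\EE\int_Q[A_N](u_N(t))+\|\nabla U_N\|_2^2\leq C\Lambda .
\end{equation}

Let $J_N=j_N(u_N)$, so that $U_N=A(J_N)$. As $U_N$ is bounded in $L^2_{\omega,t,x}$,
Lemma \ref{lem:elem}(c) shows that $\|J_N-u_N\|_2\to0$. The noise cancels in $u_N-u_M$, so
\eqref{eq:mono} applies with $e=u_N-u_M$ and $Z=U_N-U_M$. Together with Lemma \ref{lem:elem}(a) it yields
\[
2^{1-m}\|J_N-J_M\|_{m+1}^{m+1}\leq\EE\int_0^T(U_N-U_M,J_N-J_M)_{L^2_x}
\leq\|U_N-U_M\|_2\big(\|J_N-u_N\|_2+\|J_M-u_M\|_2\big).
\]
Thus $J_N$ converges in $L^{m+1}_{\omega,t,x}$ to some $u$. It follows that $u_N\to u$ in $L^2_{\omega,t,x}$, and that
$U_N\to A(u)$ in $L^1_{\omega,t,x}$ and weakly in $L^2_{\omega,t}H^1_{0;x}$. Hence $u$ solves $\cE(A,G,\xi)$.

For each $t$, the difference $u_N(t)-u(t)=\int_0^t\Delta(U_N-A(u))\dd s$ tends to zero weakly in
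$L^2_\omega H^{-1}_x$. By \eqref{eq:energyN} and Lemma \ref{lem:elem}(b), $u_N(t)$ is bounded in
$L^2_{\omega,x}$. This proves \eqref{eq:conv}.

Finally, \eqref{eq:energyN} and Fatou's lemma give \eqref{eq:energy}, at first for almost every $t$. The
bound extends to every $t$ because $u$ is continuous in $H^{-1}_x$, on which the $L^{m+1}_x$ norm is lower
semicontinuous.
\end{proof}

\subsection{The $L^1$-estimate}

Assumption \ref{as:noise} allows us to fix $\gamma$ and $p$ with
\[
\frac1{\bar\kappa}<\gamma<m\wedge2,\qquad \frac2\gamma<p<2\bar\kappa .
\]
Then $\theta:=\min\{p\gamma-2,\ p-1,\ 2\kappa p,\ 2\bar\kappa-p\}$ lies in $(0,1)$. Let $\rho_\eps\geq0$ be a standard
mollifier supported in the ball of radius $\eps$. For $0\leq\psi\in C_c^\infty(Q)$ and
$0<\eps<1\wedge\dist(\supp\psi,\partial Q)$ put
\[
\Phi(x,y)=\psi(x)\rho_\eps(x-y),\qquad D_\eps(f,g)=\EE\int_{Q^2}|f(x)-g(y)|\,\Phi(x,y)\dd x\dd y .
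\]
Note that $\Phi\in C_c^\infty(Q^2)$. If $f,g\in L^1_{\omega,x}$, then $D_\eps(f,g)\to\EE\int_Q|f-g|\psi$ as $\eps\to0$, by
continuity of translations.

\begin{proposition}\label{prop:L1}
Let $u$ and $\tu$ solve $\cE(A,G,\xi)$ and $\cE(A,\tG,\txi)$. For every $t\in[0,T]$,
\begin{equation}\label{eq:L1}
\begin{aligned}
D_\eps(u(t),\tu(t))+\EE\int_0^t\|A(u)-A(\tu)\|_{L^1_x}\dd s
\leq{}&D_\eps(\xi,\txi)+\sqrt T\,\|\nabla(A(u)-A(\tu))\|_2\,\|\psi-w\|_{H^1_{0;x}}\\
&+C\eps^\theta+C\eps^{-p}\big(\|G-\sigma(u)\|_2^2+\|\tG-\sigma(\tu)\|_2^2\big).
\end{aligned}
\end{equation}
The constant $C$ depends on $\psi$, but it depends on the data $(G,\xi)$ and $(\tG,\txi)$ only through
an upper bound for the corresponding values of $\Lambda$.
\end{proposition}

\begin{proof}
Set $\delta=\eps^p$ and define $\eta$ by $\eta(0)=\eta'(0)=0$ and $\eta''(r)=2\delta^{-1}(1-|r|/\delta)_+$. Then
\[
|r|-\delta\leq\eta(r)\leq|r|,\qquad|\eta'|\leq1,\qquad\eta'(r)=\sgn r\ \text{ for }|r|\geq\delta,\qquad\int_\RR\eta''=2 .
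\]
Let $u_N$ and $\tu_N$ be as in Proposition \ref{prop:frozen}. We abbreviate
\[
v=u_N(s,x),\qquad\tv=\tu_N(s,y),\qquad V=A_N(v),\qquad\tV=A_N(\tv),
\]
and each gradient is taken in the function's own variable. Put
$M(s)=1+\|\nabla V\|_{L^2_x}^2+\|\nabla\tV\|_{L^2_y}^2$. By \eqref{eq:energy} we have $\EE\int_0^TM\lesssim1$. By
Poincar\'e's inequality and Lemma \ref{lem:elem}(b), the integrals over $Q$ of $|V|$, $|\tV|$ and $v^2$ are $\lesssim M$.

For $|h|<\eps$ apply Lemma \ref{lem:ito} to $z=u_N-\tu_N(\cdot-h)$ on $\{x\in Q:\dist(x,\partial Q)>\eps\}$. Take
expectations, integrate against $\rho_\eps(h)\dd h$ and substitute $y=x-h$. This gives
\begin{equation}\label{eq:three}
D_\eps(u_N(t),\tu_N(t))\leq D_\eps(\xi,\txi)+C\delta+\EE\int_0^t(I_1+I_2+I_3)\dd s,
\end{equation}
where
\begin{align*}
I_1&=-\int_{Q^2}\eta''(v-\tv)\,(\nabla v-\nabla\tv)\cdot(\nabla V-\nabla\tV)\,\Phi,\\
I_2&=-\int_{Q^2}\eta'(v-\tv)\,(\nabla V-\nabla\tV)\cdot\nabla\psi(x)\,\rho_\eps(x-y),\\
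I_3&=\frac12\int_{Q^2}\eta''(v-\tv)\,|G(s,x)-\tG(s,y)|^2\,\Phi .
\end{align*}

\emph{The term $I_1$.} Completing the square,
\[
(\nabla v-\nabla\tv)\cdot(\nabla V-\nabla\tV)
=|\fra_N(v)\nabla v-\fra_N(\tv)\nabla\tv|^2-(\fra_N(v)-\fra_N(\tv))^2\,\nabla v\cdot\nabla\tv .
\]
Define
\[
b(r,\tilde r)=\eta''(r-\tilde r)(\fra_N(r)-\fra_N(\tilde r))^2,\qquad
R(r,\tilde r)=\frac12\int_{\tilde r}^r\!\int_{\tilde r}^rb(\zeta,\tilde\zeta)\dd\zeta\dd\tilde\zeta .
\]
The function $b$ is symmetric, continuous and bounded. So
$\partial_rR(r,\tilde r)=\int_{\tilde r}^rb(r,\tilde\zeta)\dd\tilde\zeta$, which is bounded, and
$\partial_{\tilde r}\partial_rR=-b$. Dropping the square and integrating by parts in $y$ and then in $x$, we get
\[
I_1\leq\int_{Q^2}b(v,\tv)\,\nabla v\cdot\nabla\tv\;\Phi=-\int_{Q^2}R(v,\tv)\,\nabla_x\cdot\nabla_y\Phi .
\]
Since $\eta''$ is supported in $[-\delta,\delta]$ and has integral $2$, Lemma \ref{lem:elem}(d) gives
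$0\leq R(v,\tv)\lesssim\delta^\gamma(1+|V|+|\tV|)$. Therefore
\begin{equation}\label{eq:I1}
I_1\lesssim\delta^\gamma\eps^{-2}M .
\end{equation}

\emph{The term $I_2$.} Let $q(r,\tilde r)=\int_{\tilde r}^r\eta'(\zeta-\tilde r)\fra_N(\zeta)^2\dd\zeta$. As $\eta'$ is odd,
\[
\eta'(v-\tv)(\nabla V-\nabla\tV)=\nabla_xq(v,\tv)+\nabla_yq(\tv,v).
\]
Integration by parts yields
\[
I_2=\int_{Q^2}q(v,\tv)\,\Delta\psi(x)\,\rho_\eps(x-y)
+\int_{Q^2}\big(q(v,\tv)-q(\tv,v)\big)\,\nabla\psi(x)\cdot(\nabla\rho_\eps)(x-y).
\]
With $\sgn$ in place of $\eta'$, the integral defining $q$ would equal $|A_N(r)-A_N(\tilde r)|$. The
error is at most $\int_{\tilde r-\delta}^{\tilde r+\delta}\fra_N^2\lesssim\delta(1+|A_N(\tilde r)|)$, by
Lemma \ref{lem:elem}(b) and because $c_N$ is $1$-Lipschitz. So both $q(v,\tv)$ and $q(\tv,v)$ are within
$C\delta(1+|V|+|\tV|)$ of $|V-\tV|$. Replacing $y$ by $x$ in $\tV$ in the first integral then costs at most
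$C\eps\|\nabla\tV\|_{L^1_y}$. Hence
\begin{equation}\label{eq:I2}
I_2\leq\int_Q|A_N(u_N)-A_N(\tu_N)|\,\Delta\psi\dd x+C(\delta\eps^{-1}+\eps)M .
\end{equation}

\emph{The term $I_3$.} We have $\eta''\leq2/\delta$, and only points with $|v-\tv|\leq\delta$ and $|x-y|\leq\eps$
contribute. Inserting $\sigma(x,v)$ and $\sigma(y,\tv)$ and using Assumption \ref{as:noise}, we find
\begin{equation}\label{eq:I3}
I_3\lesssim(\delta^{2\kappa}+\delta^{-1}\eps^{2\bar\kappa})M
+\delta^{-1}\big(\|G-\sigma(u_N)\|_{L^2_x}^2+\|\tG-\sigma(\tu_N)\|_{L^2_x}^2\big).
\end{equation}

\emph{Conclusion.} Every coefficient of $M$ in \eqref{eq:I1}--\eqref{eq:I3} is $\lesssim\eps^\theta$. We insert these
bounds in \eqref{eq:three} and let $N\to\infty$. On the right we use \eqref{eq:conv} and \eqref{eq:nem}.
On the left we use that $D_\eps$ is convex and continuous on $(L^2_{\omega,x})^2$, hence weakly lower semicontinuous.
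With $Z=A(u)-A(\tu)$, the result is
\[
D_\eps(u(t),\tu(t))\leq D_\eps(\xi,\txi)+\EE\int_0^t\!\!\int_Q|Z|\Delta\psi
+C\eps^\theta+C\eps^{-p}\big(\|G-\sigma(u)\|_2^2+\|\tG-\sigma(\tu)\|_2^2\big).
\]
Finally, $|Z|\in H^1_{0;x}$ for almost every $(\omega,s)$ and $-\Delta w=1$, so that
\[
\int_Q|Z|\Delta\psi=-\int_Q|Z|-\int_Q\nabla|Z|\cdot\nabla(\psi-w).
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:L1}.
\end{proof}

Below, ``$\psi\to w$'' refers to a sequence of non-negative functions in $C_c^\infty(Q)$ converging to $w$ in
$H^1_{0;x}$. Such a sequence is obtained by mollifying $(w-c)_+$ for $c\downarrow0$.

\section{Proof of well-posedness}\label{s:wp}

We first record a consequence of \eqref{eq:energy}. Suppose that $u$ solves $\cE(A,G,\xi)$ and
$\|G\|_{m+1}^{m+1}\lesssim T+\|u\|_{m+1}^{m+1}$, as is the case for weak solutions. Since $m+1<2m$, the
inequalities of Young and Poincar\'e give $\|u\|_{m+1}^{m+1}\leq\lambda\|\nabla A(u)\|_2^2+C_\lambda T$ for every $\lambda>0$.
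Absorbing this in \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:apriori}
\sup_{t\leq T}\EE\|u(t)\|_{L^{m+1}_x}^{m+1}+\|u\|_{2m}^{2m}+\|\nabla A(u)\|_2^2
\leq C\big(1+T+\EE\|\xi\|_{L^{m+1}_x}^{m+1}\big),
\end{equation}
with $C$ independent of $T$.

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\emph{Step 1: contraction and uniqueness.} For weak solutions the last term of \eqref{eq:L1} vanishes.
Letting $\eps\to0$ and then $\psi\to w$ gives \eqref{eq:diss} for $s=0$, and in particular uniqueness. For $s>0$
we have $u(s),\tu(s)\in L^{m+1}_{\omega,x}$ by \eqref{eq:apriori}. So $u$ and $\tu$ are weak solutions on $[s,T]$
with these initial values, and the same argument applies.

\smallskip
\emph{Step 2: existence.} Let $\tau=T/n$. Applying Proposition \ref{prop:frozen} successively on
$[0,\tau],[0,2\tau],\dots$, we construct a solution $u^n$ of $\cE(A,G^n,\xi)$ with
\[
G^n(t)=0\ \text{ for }t\leq\tau,\qquad G^n(t)=\sigma(u^n(t-\tau))\ \text{ for }t>\tau .
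\]
Since $\|G^n\|_{m+1}^{m+1}\lesssim T+\|u^n\|_{m+1}^{m+1}$, the bound \eqref{eq:apriori} holds uniformly in $n$, and $\Lambda$
stays bounded. The equation and It\^o's isometry give
\[
\EE\int_\tau^T\|u^n(t)-u^n(t-\tau)\|_{H^{-1}_x}^2\dd t\lesssim\tau^2\|\nabla A(u^n)\|_2^2+\tau\|G^n\|_2^2\lesssim\tau .
\]
Pairing this increment with $A(u^n(t))-A(u^n(t-\tau))\in H^1_{0;x}$ and using Lemma \ref{lem:elem}(a), we get
\[
\EE\int_\tau^T\|u^n(t)-u^n(t-\tau)\|_{L^{m+1}_x}^{m+1}\dd t\lesssim\sqrt\tau .
\]
Also $\EE\int_0^\tau\|\sigma(u^n)\|_{L^2_x}^2\lesssim\tau$ by \eqref{eq:apriori}. In view of \eqref{eq:nem}, it follows that
$\|G^n-\sigma(u^n)\|_2\to0$.

Now apply \eqref{eq:L1} to $u^n$ and $u^l$ with $t=T$, and discard its first term:
\[
\limsup_{n,l\to\infty}\|A(u^n)-A(u^l)\|_1\leq D_\eps(\xi,\xi)+C_\psi\eps^\theta+C\|\psi-w\|_{H^1_{0;x}},
\]
where the last constant does not depend on $\psi$. The right hand side tends to zero as $\eps\to0$ and then
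$\psi\to w$. By Lemma \ref{lem:elem}(a), $u^n$ is Cauchy in $L^m_{\omega,t,x}$. Being bounded in $L^{2m}_{\omega,t,x}$, it
converges in $L^2_{\omega,t,x}$ to some $u$. Then $G^n\to\sigma(u)$ in $L^2_{\omega,t,x}$ and
$A(u^n)\rightharpoonup A(u)$ in $L^2_{\omega,t}H^1_{0;x}$. So $u$ is a weak solution.

\smallskip
\emph{Step 3: continuity in time.} Taking $\tu=u$ in \eqref{eq:L1} gives
\[
\sup_{t\leq T}\EE\|\psi\,(u(t)-\rho_\eps*u(t))\|_{L^1_x}\leq D_\eps(\xi,\xi)+C\eps^\theta\to0\qquad\text{as }\eps\to0 .
\]
The map $t\mapsto\psi\,(\rho_\eps*u(t))$ is continuous in $L^1_{\omega,x}$, because $u\in C([0,T];L^2_\omega H^{-1}_x)$.
Hence so is $t\mapsto\psi u(t)$. By \eqref{eq:apriori}, $\psi u(t)\to wu(t)$ in $L^1_{\omega,x}$ uniformly in $t$ as $\psi\to w$.

\smallskip
\emph{Step 4: the entropy conditions.} By Remark \ref{rem:weak} it only remains to verify that the weak solution
$u$ satisfies conditions ii and iii of Definition \ref{def:entropy}. Let $u_N$ be its approximations with
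$G=\sigma(u)$, and pass to a subsequence converging almost everywhere. Lemma \ref{lem:ito} with
$\eta(r)=r^2$ and $\psi=1$ shows that $\|\nabla[\fra_N](u_N)\|_2$ is bounded. For $f\in C_b(\RR)$ we have
\[
\nabla[\fra_Nf](u_N)=f(u_N)\nabla[\fra_N](u_N).
\]
So $[\fra_Nf](u_N)$ is bounded in $L^2_{\omega,t}H^1_{0;x}$. It converges to $[\fra f](u)$ almost everywhere, hence also
weakly in that space. Since $f(u_N)\to f(u)$ boundedly, the displayed identity passes to the limit. This is ii.

By Lemma \ref{lem:ito} with $\psi=\varrho$ and the product rule in $t$, condition iii holds with equality
when $u$, $\fra$, $\sigma(u)$ are replaced by $u_N$, $\fra_N$, $G$. Multiply by the indicator of an event and take
expectations. The term $\phi\,\eta''(u_N)|\nabla[\fra_N](u_N)|^2$ equals $\phi|\nabla[\fra_Nf](u_N)|^2$ with
$f=\sqrt{\eta''}$, so its integral is lower semicontinuous under the weak convergence just shown. All other terms
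converge, because $\eta'$ and $\eta''$ are bounded and continuous, and $|[\eta'\fra_N^2](u_N)|\lesssim|A_N(u_N)|$ is bounded
in $L^2_{\omega,t,x}$. As the event is arbitrary, iii follows.
\end{proof}

\section{Proofs of ergodicity}\label{s:erg}

\subsection{Proof of Theorem \ref{thm:contr}}

By \eqref{eq:nonexp} we may assume that $\xi,\txi\in L^{m+1}_{\omega,x}$. The function
$f(t)=\EE\|u(t)-\tu(t)\|_{\Lw}$ is continuous. Lemma \ref{lem:elem}(a) and the inequalities of H\"older and Jensen give
\[
\EE\|A(u(t))-A(\tu(t))\|_{L^1_x}\geq2^{1-m}\,\EE\|u(t)-\tu(t)\|_{L^m_x}^m\geq cf(t)^m,
\qquad c=2^{1-m}\|w\|_{L^{m_*}_x}^{-m}.
\]
Fix $t$ with $f(t)>0$, and let $g(s)=f(t)+c\int_s^tf^m$ for $s\in[0,t]$. By \eqref{eq:diss} we have $0<g\leq f$, so
\[
(g^{1-m})'=(m-1)c\,(f/g)^m\geq(m-1)c .
\]
Therefore $f(t)^{1-m}=g(t)^{1-m}\geq(m-1)ct$, that is, $f(t)\leq\mathcal R(t)$.\qed

\subsection{Proof of Theorem \ref{thm:mix}}

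\emph{Step 1: the Markov property.} This is the usual consequence of well-posedness. By \eqref{eq:nonexp},
$u(t;\xi)$ is continuous in probability as a function of $\xi$. So $P_t$ preserves bounded continuous functions
and, by the monotone class theorem, bounded Borel functions. It also preserves $1$-Lipschitz functions.

Let $u_s(\cdot;\zeta)$ be the solution started from $\zeta$ at time $s$. Uniqueness gives
$u(s+t;\xi)=u_s(s+t;u(s;\xi))$ for $\xi\in L^{m+1}_x$, and \eqref{eq:nonexp} extends this to $\xi\in\Lw$.
For deterministic $\zeta\in L^{m+1}_x$, Theorem \ref{thm:wp} on the canonical Wiener space expresses the solution as a
measurable functional of the Brownian motions. By uniqueness, $u_s(s+t;\zeta)$ is this functional of the
increments $\beta^k(s+\cdot)-\beta^k(s)$. Hence, for bounded Lipschitz $F$,
\[
\EE\big(F(u_s(s+t;\zeta))\,\big|\,\cF_s\big)=P_tF(\zeta).
\]
The same holds for simple $\cF_s$-measurable $\zeta=\sum_i\mathbf 1_{B_i}\zeta_i$ with $\zeta_i\in L^{m+1}_x$, since then
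$u_s(\cdot;\zeta)=\sum_i\mathbf 1_{B_i}u_s(\cdot;\zeta_i)$. By \eqref{eq:nonexp} it holds for all $\cF_s$-measurable
$\zeta\in L^1_\omega\Lw$. Taking $\zeta=u(s;\xi)$ and using the monotone class theorem again, we obtain the Markov
property and $P_{s+t}=P_sP_t$.

\smallskip
\emph{Step 2: the invariant measure.} By Theorem \ref{thm:contr}, every bounded $1$-Lipschitz $F$ satisfies
\begin{equation}\label{eq:osc}
|P_tF(\xi)-P_tF(\zeta)|\leq\mathcal R(t)\qquad\text{for all }\xi,\zeta\in\Lw .
\end{equation}
Let $\nu_t$ be the law of $u(t;0)$. Then
\[
\Big|\int F\dd\nu_{s+t}-\int F\dd\nu_t\Big|=\Big|\int\big(P_tF(\zeta)-P_tF(0)\big)\,\nu_s(\mathrm d\zeta)\Big|\leq\mathcal R(t).
\]
Thus $(\nu_t)$ is Cauchy, as $t\to\infty$, in the Kantorovich--Rubinstein distance. On a separable Banach space, the
probability measures with finite first moment are complete in this distance \cite[Theorem 6.18]{Vil09}. Let $\mu$
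be the limit. It is invariant, because $\int P_tF\dd\mu=\lim_{s\to\infty}P_{s+t}F(0)=\int F\dd\mu$.

Integrating \eqref{eq:osc} in $\zeta$ against any invariant probability measure $\tilde\mu$ gives
$|P_tF(\xi)-\int F\dd\tilde\mu|\leq\mathcal R(t)$. Letting $t\to\infty$ shows that $\tilde\mu=\mu$. We also obtain the
stated bound for bounded $F$, and by truncation for all $1$-Lipschitz $F$.

Finally, the $L^{2m}_x$ norm is lower semicontinuous on $\Lw$ by Fatou's lemma. So \eqref{eq:apriori} implies
\[
\int\|\zeta\|_{L^{2m}_x}^{2m}\,\mu(\mathrm d\zeta)\leq\liminf_{t\to\infty}\EE\|u(t;0)\|_{L^{2m}_x}^{2m}
\leq\liminf_{T\to\infty}\frac1T\int_0^T\EE\|u(t;0)\|_{L^{2m}_x}^{2m}\dd t<\infty .
\]
Hence $\mu(L^{2m}_x)=1$.\qed

\appendix

\section{Non-degenerate equations}

Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $-\Delta$ on $Q$ with Dirichlet boundary conditions, and let $\Pi_l$ be the
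orthogonal projection onto the span of the first $l$ eigenfunctions.

\begin{lemma}\label{lem:galerkin}
For $\xi\in L^2_{\omega,x}$ and $G\in L^2_{\omega,t,x}$, equation \eqref{eq:frozen} with $A_N$ in place of $A$ has a
solution $u_N\in L^2_{\omega,t}H^1_{0;x}\cap L^2_\omega C([0,T];L^2_x)$. It is unique, and $A_N(u_N)\in L^2_{\omega,t}H^1_{0;x}$.
\end{lemma}

\begin{proof}
Choose $c=c(N)>0$ with $c\leq A_N'\leq c^{-1}$. The finite-dimensional equation
\[
\mathrm dy_l=\Delta\Pi_lA_N(y_l)\dd t+\Pi_lG^k\dd\beta^k(t),\qquad y_l(0)=\Pi_l\xi,
\]
has Lipschitz coefficients. It\^o's formula for $\|y_l\|_{L^2_x}^2$ gives
$2c\|\nabla y_l\|_2^2\leq\EE\|\xi\|_{L^2_x}^2+\|G\|_2^2$. For $n>l$, apply \eqref{eq:mono} with $e=\Pi_ly_n-y_l$ and
$Z=\Pi_l(A_N(y_n)-A_N(y_l))$. We obtain
\[
c\|y_n-y_l\|_2^2\leq\EE\int_0^T\big(A_N(y_n)-A_N(y_l),\,y_n-\Pi_ly_n\big)_{L^2_x}
\leq c^{-1}\|y_n-y_l\|_2\,\lambda_{l+1}^{-1/2}\|\nabla y_n\|_2 .
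\]
So $y_l$ converges in $L^2_{\omega,t,x}$ to some $u_N$. Both $y_l$ and $A_N(y_l)$ are bounded in $L^2_{\omega,t}H^1_{0;x}$, so
$u_N$ and $A_N(u_N)$ belong to this space, and $u_N$ solves the equation. Uniqueness follows from \eqref{eq:mono}.

Lastly, an It\^o process in $L^2_{\omega,t}H^1_{0;x}$ with initial value in $L^2_{\omega,x}$, drift in
$L^2_{\omega,t}H^{-1}_x$ and diffusion coefficient in $L^2_{\omega,t,x}$ belongs to $L^2_\omega C([0,T];L^2_x)$; see
\cite[Theorem 4.2.5]{LR15}.
\end{proof}

The following form of It\^o's formula is standard; compare \cite{Kry13} and \cite[Proposition A.1]{DHV16}.

\begin{lemma}\label{lem:ito}
Let $O\subset Q$ be open. Suppose that $\mathrm dz=\Delta Z\dd t+g^k\dd\beta^k(t)$ in the sense of distributions on $O$, where
$z,Z\in L^2_{\omega,t}H^1(O)$, $z\in L^2_\omega C([0,T];L^2(O))$ and $g\in L^2_{\omega,t}L^2(O;\ell^2)$. Let $\eta\in C^2(\RR)$
have bounded second derivative. Assume either that $\psi\in C_c^\infty(O)$, or that $O=Q$, $\psi=1$, $\eta'(0)=0$ and
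$z,Z\in L^2_{\omega,t}H^1_{0;x}$. Then for every $t$, almost surely,
\begin{align*}
\int_O\eta(z(t))\psi={}&\int_O\eta(z(0))\psi+\int_0^t\!\!\int_O\eta'(z)g^k\psi\dd x\dd\beta^k(s)\\
&+\int_0^t\!\!\int_O\Big(-\eta''(z)\nabla z\cdot\nabla Z\,\psi-\eta'(z)\nabla Z\cdot\nabla\psi+\tfrac12\eta''(z)|g|^2\psi\Big),
\end{align*}
and the stochastic integral has mean zero.
\end{lemma}

\begin{proof}
Mollify $z$, $Z$ and $g$ in $x$ in the first case, and apply $\Pi_l$ to them in the second. For the regularised
processes the identity follows from the classical It\^o formula and one integration by parts. Near $\supp\psi$, the
regularisations of $z$ and $Z$ converge in $L^2_{\omega,t}H^1_x$, and those of $g$ and $z(t)$ converge in $L^2$. Since $\eta''$ is
bounded and continuous, every term converges in probability. The square root of the quadratic variation of the
stochastic integral is at most $C(1+\sup_t\|z(t)\|_{L^2(O)})\|g\|_{L^2_tL^2(O)}$. This is integrable, so the integral is a martingale.
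\end{proof}

\section{Elementary inequalities}

\begin{lemma}\label{lem:elem}
The following hold for $r,s\in\RR$ and $N\in\mathbb N$, with constants depending only on $m$ and $\gamma\in(0,m\wedge2)$.
\begin{enumerate}[(a)]
\item $|A(r)-A(s)|\geq2^{1-m}|r-s|^m$.
\item $|r|\vee c_N(r)^m\leq1+|A_N(r)|$ and $r^2\lesssim1+[A_N](r)\lesssim1+|r|^{m+1}$.
\item $\sup_{r}|j_N(r)-r|/(1+|A_N(r)|)\to0$ as $N\to\infty$.
\item With $\chi_N=c_N^{m-1-\gamma}$,
\[
(\fra_N(r)-\fra_N(s))^2\lesssim|r-s|^\gamma\big(\chi_N(r)+\chi_N(s)\big),\qquad
\Big|\int_s^r\chi_N\Big|\lesssim1+|A_N(r)|+|A_N(s)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the superadditivity of $t\mapsto t^m$ if $rs\geq0$, and its convexity if $rs<0$.

(b) Since $c_N(\zeta)\geq|\zeta|\wedge N$, for $1\leq L\leq N$ and $|r|\geq L$ we have
\begin{equation}\label{eq:lower}
|A_N(r)|\geq L^m+mL^{m-1}(|r|-L)\geq L^{m-1}|r| .
\end{equation}
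For $|r|\geq1$, the choices $L=1$ and $L=c_N(r)$ give the lower bounds on $|A_N|$ and $[A_N]$. For $|r|<1$ these bounds
are trivial. The upper bound on $[A_N]$ follows from $c_N(r)\leq1+|r|$.

(c) Fix $L\geq1$. On $[-L,L]$, $j_N$ converges uniformly to the identity. If $|r|\geq L$ and $N\geq L$, then by
\eqref{eq:lower} both $|r|$ and $|j_N(r)|=|A_N(r)|^{1/m}$ are at most $L^{1-m}|A_N(r)|$. Now let $L\to\infty$.

(d) Let $\alpha=\frac{m-1}2$ and $0<y\leq x$. Then
\[
x^\alpha-y^\alpha\leq(\alpha\vee1)\,x^\alpha(1-y/x)\leq(\alpha\vee1)\,x^\alpha(1-y/x)^{\gamma/2},
\]
so $(x^\alpha-y^\alpha)^2\lesssim x^{m-1-\gamma}(x-y)^\gamma$. Take for $x$ and $y$ the larger and the smaller of $c_N(r)$ and $c_N(s)$. As
$c_N$ is $1$-Lipschitz, the first bound follows. For the second, note that
\[
\chi_N(\zeta)\leq\fra_N(\zeta)^2+\mathbf 1_{|\zeta|<1}\big(1+|\zeta|^{m-1-\gamma}\big),
\]
and that the last term is integrable because $\gamma<m$.
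\end{proof}

\end{document}
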